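\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal K}
\newcommand{\ve}{\varepsilon}

\title{The packing density of $1324$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The packing density $\delta(\pi)$ is the largest limiting proportion with which a pattern $\pi$ can occur in long permutations. It has remained undetermined for three symmetry classes of patterns of length four. We settle the class of $1324$, studied by Price in 1997. We prove that the optimal permuton is unique, describe its layers by a three-term recurrence, and express the packing density as a series, with sum
$$\delta(1324)\,\approx\,0.244054524.$$
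The description extends to all layered patterns with layers of sizes $(1,m,1)$.
\end{abstract}

\maketitle

\section{Introduction}

An extremal problem about a very small object can have an optimizer with infinitely many parts. A standard example is the \emph{packing problem} for permutation patterns, posed by Wilf in 1992, which is not completely solved even for patterns of length four. In this paper we solve one of the three remaining cases, along with an infinite family of patterns containing it.

\subsection*{Main results}
For $\pi\in S_k$ and $\sigma\in S_n$, let $d(\pi,\sigma)$ be the proportion of $k$-term subsequences of $\sigma$ which are order-isomorphic to~$\pi$. The \emph{packing density} of $\pi$ is
$$\delta(\pi)\,:=\,\lim_{n\to\infty}\,\max_{\sigma\in S_n}\,d(\pi,\sigma).$$
Stromquist, and independently Galvin and Kleitman, found that $\delta(132)=2\sqrt3-3$. Patterns of length four fall into seven symmetry classes. The class of $1234$ is trivial, the classes of $1432$ and $2143$ were solved by Price~\cite{Pr}, and that of $1243$ by Albert et al.~\cite{A+}. This leaves $1324$, $1342$ and $2413$, see~\cite{SS} and the survey~\cite{BFW}.

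A permutation is \emph{layered} if it is an increasing sequence of decreasing blocks, called \emph{layers}. The density of a layered pattern is always maximized by some layered permutation~\cite{St,A+}. This has led to exact results for patterns with two layers~\cite{Pr}, for patterns whose layers are all large~\cite{Ha}, and for some patterns with two blocks~\cite{Wa}. The pattern $1324$ is layered, but it begins and ends with a layer of size one, and so no bounded number of layers is asymptotically optimal~\cite[Prop.~2.10]{A+}. Price obtained the approximation $0.244$ numerically. The best previous bounds are as follows.

\begin{theorem}[Slia\v{c}an--Stromquist \cite{SS}]\label{t:SS}
$\ 0.244054321<\delta(1324)<0.244054549$.
\end{theorem}

The upper bound here is a flag algebra computation. The lower bound comes from a symmetric construction, with a few central layers and two geometric progressions of layers at the ends. We show that neither bound is sharp, and find the optimizer.

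For $m\ge 2$, consider the layered pattern
$$\pi_m\,:=\,(1,\ m+1,\ m,\ \ldots,\ 2,\ m+2),$$
so that $\pi_2=1324$ and $\pi_3=14325$. Let
$$H(s,t)\,:=\,s\,(t-s)^m\,(1-t).$$
Our answer is stated in terms of \emph{permutons}, the limit objects of permutations (see Section~\ref{s:back}).

\begin{theorem}\label{t:main}
Let $m\ge2$. There is a unique sequence of positive numbers $a_0,a_1,\ldots$ satisfying \eqref{e:init} and~\eqref{e:rec} below, and
$$\delta(\pi_m)\,=\,(m+1)(m+2)\Bigl[\,H(a_1,a_0)\,+\,2\sum_{i=1}^\infty H(a_{i+1},a_i)\Bigr].$$
Exactly one permuton $\mu_m$ attains this density. It is layered, and its layers are
$$(a_1,a_0),\qquad (a_{i+1},a_i)\quad\text{and}\quad(1-a_i,\,1-a_{i+1}),\quad i\ge1.$$
The ratios $a_{i+1}/a_i$ tend to a limit $\kappa$, but they are not eventually constant.
\end{theorem}

Thus the optimizer has one central layer and two tails which are mirror images of each other. This agrees with the numerical picture in~\cite{Pr,SS}. However, no construction with exactly geometric tails is optimal.

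\begin{theorem}\label{t:num}
$\ 0.2440545239<\delta(1324)<0.2440545243$.
\end{theorem}

\begin{corollary}\label{c:stab}
Suppose $\sigma_n\in S_n$ and $d(\pi_m,\sigma_n)\to\delta(\pi_m)$. Then $\sigma_n$ converges to~$\mu_m$. If the $\sigma_n$ are layered, with layer sizes $b_0\ge b_1\ge b_2\ge\ldots$ in sorted order, then
$$b_0\sim(a_0-a_1)\,n\qquad\text{and}\qquad b_{2i-1}\sim b_{2i}\sim(a_i-a_{i+1})\,n\quad\text{for each fixed } i\ge1.$$
\end{corollary}

\subsection*{Exact constants}
The sequence $(a_i)$ is defined by the conditions
\begin{equation}\label{e:init}
a_0+a_1=1,\qquad a_{i+1}\le a_i/m\quad\text{for all } i\ge 0,
\end{equation}
and by the requirement that every triple $(r,s,t)=(a_{i+1},a_i,a_{i-1})$, $i\ge1$, satisfies
\begin{equation}\label{e:rec}
(1-t)\,(t-s)^{m-1}\bigl((m+1)s-t\bigr)\,=\,r\,(s-r)^{m-1}\bigl(m-(m+1)s+r\bigr).
\end{equation}
The constant $\kappa$ is the unique root in $(0,1)$ of
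\begin{equation}\label{e:kappa}
m\,\kappa^{m+1}-(m+1)\,\kappa+1\,=\,0.
\end{equation}
For $m=2$ we have $\kappa=(\sqrt3-1)/2$, and numerically $a_1\approx0.3051$, $a_2\approx0.1148$, $a_3\approx0.0424$. We do not have a closed form for the sum of the series, see~\S\ref{ss:arith}.

\subsection*{Outline of the paper}
Section~\ref{s:back} recalls permutons and sets up a one-dimensional maximization problem. In Section~\ref{s:red} we show that this problem governs all optimal permutons. We solve it in Section~\ref{s:opt}, and prove Theorem~\ref{t:num} in Section~\ref{s:num}. Section~\ref{s:fin} contains final remarks.

\section{Background}\label{s:back}

\subsection{Permutons}
A \emph{permuton} is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. For $\pi\in S_k$, let $d(\pi,\mu)$ be the probability that $k$ independent points sampled from $\mu$ form the pattern~$\pi$. We use the following standard facts, see~\cite{H+,PS}. The space of permutons is compact in the weak topology, and $d(\pi,\cdot)$ is continuous. The normalized diagram of $\sigma\in S_n$ is a permuton whose $\pi$-density is $d(\pi,\sigma)+O(1/n)$. Finally, $\delta(\pi)=\max_\mu d(\pi,\mu)$. A permuton attaining this maximum is called \emph{optimal}.

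For points of the square, write $z\prec z'$ if both coordinates of $z$ are smaller than those of~$z'$. Write $z\parallel z'$ if the points are distinct and incomparable. An occurrence of $\pi_m$ consists of $m$ pairwise incomparable \emph{middle points}, one point below all of them, and one point above all of them. We extend this terminology to $\pi_1:=123$.

\subsection{Layered permutons}
For $0\le t\le 1$, let $\cK(t)$ be the family of closed sets $K\subseteq[0,t]$ containing $0$ and~$t$. The components of $[0,t]\setminus K$ are the \emph{gaps} of~$K$. Define
$$S(K)\,:=\sum_{\text{gaps }(r,s)}H(r,s),\qquad V(t)\,:=\,\max_{K\in\cK(t)}S(K).$$
Gaps shorter than $\ve$ contribute at most $\ve^{m-1}$ in total. Hence $S$ is continuous in the Hausdorff metric, and the maximum is attained. A set attaining it is a \emph{maximizer}.

For $K\in\cK(1)$, the \emph{layered permuton} $\mu_K$ is supported on the antidiagonal of $[r,s]^2$ over each gap $(r,s)$, and on the main diagonal over~$K$. The gaps are its \emph{layers}. The middle points of an occurrence of $\pi_m$ lie in a single layer, and the other two points lie on either side of it. Therefore
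\begin{equation}\label{e:dens}
d(\pi_m,\mu_K)\,=\,(m+1)(m+2)\,S(K).
\end{equation}
Note also that $H(s,t)=H(1-t,1-s)$, so $S$ is invariant under reflection.

The next lemma uses the layer merging argument of~\cite{A+,Ha}.

\begin{lemma}\label{l:disc}
Let $t>0$ and let $K\in\cK(t)$ be a maximizer. Then all points of $K\cap(0,1)$ are isolated in $K$, and $0$ is an accumulation point of~$K$. If $t=1$, then so is~$1$.
\end{lemma}

\begin{proof}
Suppose $K$ accumulates at $z\in(0,1)$. Take $r<r'$ in $K$ close to $z$, with a point of $K$ between them, and delete $K\cap(r,r')$. If $(r,r')$ contained no gap, this increases~$S$. Otherwise, let $x$ be the length of a longest gap inside $(r,r')$, and let $y:=r'-r-x>0$. This gap contributed at most $\bigl(r(1-r')+y\bigr)x^m$, and the others at most $r'(1-r)\,x^{m-1}y$ together. Since $H(r,r')\ge r(1-r')(x^m+mx^{m-1}y)$, the gain is at least
$$x^{m-1}y\,\bigl(m\,r(1-r')-r'(1-r)-x\bigr).$$
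The last factor is close to $(m-1)z(1-z)>0$, a contradiction.

A gap with an endpoint at $0$ or $1$ contributes nothing, and inserting two points into it increases~$S$. This proves the remaining claims.
\end{proof}

\section{Optimal permutons are layered}\label{s:red}

The symmetrization in~\cite{St,A+} produces one layered optimizer. For patterns with a layer of size one it does not exclude others, so we need an infinitesimal version of it which controls the case of equality.

\begin{proposition}\label{p:red}
We have $\delta(\pi_m)=(m+1)(m+2)\,V(1)$. Moreover, for every optimal permuton $\mu$ there is a maximizer $K\in\cK(1)$ such that $\mu$ and $\mu_K$ agree on the vertical strip over each gap of~$K$.
\end{proposition}

The proof takes two lemmas. Fix an optimal $\mu$, and let $X$ be an infinite sequence of independent points sampled from~$\mu$.

\begin{lemma}\label{l:star}
Almost surely, the following holds. If $Y\subset X$ is an occurrence of $\pi_{m-1}$ with a middle point $z$, and if $z'\in X\setminus Y$ satisfies $z'\parallel z$, then $Y\cup\{z'\}$ is an occurrence of~$\pi_m$.
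\end{lemma}

\begin{proof}
Let $k=m+2$ and $\delta=\delta(\pi_m)$. Let $I$ be the indicator that $k$ points, in some order, form an occurrence of~$\pi_m$. Write
$$\langle\nu\rangle:=\int I\,d\nu\,d\mu^{k-1},\qquad \langle\nu,\nu'\rangle:=\int I\,d\nu\,d\nu'\,d\mu^{k-2}.$$
Given a point $z$, adjoin to the square an infinitesimal decreasing segment at $z$, with uniform probability measure~$\gamma_z$. Its points are pairwise incomparable, and they compare with all other points, in each coordinate, as $z$ does.

Let $\rho$ be a probability measure with bounded density with respect to~$\mu$. For small $\ve>0$, the measure $\mu+\ve(\gamma_z-\rho)$ is a probability measure, and any $n$ points sampled from it almost surely form a permutation. Taking the expected density of $\pi_m$ in this permutation and letting $n\to\infty$, we get
\begin{equation}\label{e:var}
\delta\,+\,k\ve\,\langle\gamma_z-\rho\rangle\,+\,\tbinom k2\ve^2\,\langle\gamma_z-\rho,\gamma_z-\rho\rangle\,+\,O(\ve^3)\ \le\ \delta.
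\end{equation}
The choice $\rho=\mu$ gives $\langle\gamma_z\rangle\le\delta$ for all~$z$. The $\mu$-average of $\langle\gamma_z\rangle$ is $\delta$, so $\langle\gamma_z\rangle=\delta$ on a set $Z$ of full measure. In particular, $\langle\rho\rangle=\delta$ for every~$\rho$ as above.

Let $g(z):=\langle\gamma_z,\gamma_z\rangle$, and let $h(z,z')$ be the probability that $z,z'$ and $m$ random points form~$\pi_m$. For $z\in Z$, the linear term in~\eqref{e:var} vanishes, so
$$g(z)+\langle\rho,\rho\rangle\,\le\,2\int h(z,z')\,d\rho(z').$$
Integrating this against $d\rho(z)$ gives $\int g\,d\rho\le\langle\rho,\rho\rangle$. Substituting back, we obtain
$$\int\bigl(g(z)+g(z')-2h(z,z')\bigr)\,d\rho(z')\,\le\,0\qquad\text{for all } z\in Z \text{ and all }\rho.$$
Now take $\rho$ to be $\mu$ conditioned on $\{z':z'\parallel z\}$, whenever this set has positive measure. Clear the denominator and integrate over~$z$. By symmetry,
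\begin{equation}\label{e:gh}
\iint_{z\parallel z'}g(z)\,d\mu\,d\mu\ \le\ \iint_{z\parallel z'}h(z,z')\,d\mu\,d\mu.
\end{equation}

Two incomparable points of an occurrence are both middle points. Thus $g(z)$ is the probability that $z$ and $m$ random points form $\pi_{m-1}$ with $z$ in the middle. Consider independent points $z,z',z_1,\ldots,z_m$. The LHS of~\eqref{e:gh} is the probability that $z\parallel z'$ and that $z,z_1,\ldots,z_m$ form $\pi_{m-1}$ with $z$ in the middle. The RHS is the probability that $z\parallel z'$ and that all $m+2$ points form~$\pi_m$. The second event is contained in the first, so by~\eqref{e:gh} they agree up to a null set. Since $X$ has countably many finite subsets, the lemma follows.
\end{proof}

Call $z\in X$ \emph{active} if it is a middle point of an occurrence of $\pi_{m-1}$ in~$X$. Let $N(z)$ consist of $z$ and all $z'\in X$ with $z'\parallel z$.

\begin{lemma}\label{l:class}
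Almost surely, for every active $z$ the points of $N(z)$ are pairwise incomparable, and every other point of $X$ is below all of them or above all of them.
\end{lemma}

\begin{proof}
Let $z'\parallel z$. We claim that $z'$ is active and $N(z')\subseteq N(z)$.

For $m=2$, Lemma~\ref{l:star} says that $y\prec z\prec y'$ implies $y\prec z'\prec y'$. Such $y,y'$ exist, and each can be chosen independently of the other. Hence every point comparable with $z$ is comparable with $z'$, and the claim follows.

For $m\ge3$, let $Y$ be an occurrence of $\pi_{m-1}$ with middle point~$z$. If $z'\in Y$, put $Y'=Y$. Otherwise $Y\cup\{z'\}$ is an occurrence of $\pi_m$, and we obtain $Y'$ from it by deleting a middle point other than $z,z'$. In both cases $Y'$ is an occurrence of $\pi_{m-1}$ with $z,z'$ in the middle. By Lemma~\ref{l:star}, every $z''\parallel z'$ is a middle point of $Y'\cup\{z''\}$. Thus $z''\in N(z)$, as claimed.

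Exchanging $z$ and $z'$, we get $N(z')=N(z)$ for all $z'\in N(z)$. So the points of $N(z)$ are pairwise incomparable, and any other point is comparable with each of them. Such a point cannot lie between two incomparable points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:red}]
Say that $(s,t)$ is a \emph{block} of $\mu$ if the part of $\mu$ over $(0,s)$ lies in $[0,s]^2$, and the part over $(s,t)$ lies on the line $x+y=s+t$. Since the marginals are uniform, the part over $(t,1)$ then lies in $[t,1]^2$. Distinct blocks are disjoint. Indeed, overlapping blocks $(s,t)$ and $(s',t')$ have $s+t=s'+t'$, and if $s<s'$ then the mass over $(s,s')$ lies above height $t'>s'$, which is impossible.

Almost surely, $X$ is a dense subset of the support of $\mu$, and each of its two coordinates is equidistributed. Let $z$ be a middle point of an occurrence of~$\pi_m$. By Lemma~\ref{l:class}, we can split $X$ into three parts $X_-\prec N(z)\prec X_+$. The set $X_-$ is an initial segment of $X$ in both coordinates. Hence it has a limiting frequency $s$, and both of its coordinates fill $[0,s]$. Similarly, both coordinates of $X_+$ fill some $[t,1]$, and those of $N(z)$ fill $[s,t]$.

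For $(x,y)\in N(z)$, the points of $N(z)$ to its left are exactly those above it. Comparing frequencies gives $x-s=t-y$. Thus $(s,t)$ is a block.

We conclude that almost every occurrence of $\pi_m$ has its middle points in a single block. Let $K$ be the complement of the union of the blocks. The count that gave~\eqref{e:dens} shows that $\delta(\pi_m)=(m+1)(m+2)S(K)$. By~\eqref{e:dens} again, $K$ is a maximizer.
\end{proof}

\section{The optimal layers}\label{s:opt}

\subsection{The outline}
Cutting a maximizer at a gap whose closure contains $1/2$, we get
\begin{equation}\label{e:G}
V(1)\,=\max_{0\le s,u\le1/2}G(s,u),\qquad\text{where}\quad G(s,u):=V(s)+V(u)+su\,(1-s-u)^m.
\end{equation}
We first find $V$ on $[0,1/2]$ by removing one layer at a time, as was done for $132$ and its relatives, see~\cite{Pr,HSV}. In our case the factor $1-t$ in $H$ destroys scale invariance, so the optimal ratio changes from one layer to the next. We control it by a contraction argument, and then use bounds on $V''$ to show that $s=u$ in~\eqref{e:G}.

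Write $H_1,H_2,H_{11},\ldots$ for the partial derivatives of~$H$. Let
$$\psi(y):=y^{m-1}(m-y),\qquad W(p,s):=p\,(1-p)^{m-1}\bigl(m-(m+1-p)s\bigr).$$
The function $\psi$ increases on $[0,m-1]$ and decreases afterwards, and $\psi(1)=m-1$. Let $\theta:=(1-1/m)^{m-1}$, so that $\theta\le1/2$ always and $\theta\le4/9$ for $m\ge3$. Since $p(1-p)^{m-1}\le\theta/m$, we have
\begin{equation}\label{e:W}
0<W(p,s)\le\theta\,(1-s)\qquad\text{for } 0<p<1,\ \ 0\le s\le1/2.
\end{equation}

If $r<s<t$ are consecutive points of a maximizer, then moving $s$ gives $H_2(r,s)+H_1(s,t)=0$. This is equation~\eqref{e:rec}. After division by $s^m$ it becomes
\begin{equation}\label{e:EL}
(1-t)\,\psi\Bigl(\frac{t-s}s\Bigr)\,=\,W\Bigl(\frac rs\,,\,s\Bigr).
\end{equation}

\subsection{Technical estimates}
Call a sequence of positive numbers $t_0,t_1,\ldots$ \emph{admissible} if $t_0\le1/2$, if $t_{i+1}\le t_i/m$ for all~$i$, and if \eqref{e:EL} holds for all triples $(t_{i+2},t_{i+1},t_i)$. Let
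$$J:=\Bigl[\frac1{m+1}\,,\,\frac2{2m+1}\Bigr].$$

\begin{proposition}\label{p:one}
For each $t\in(0,1/2]$ there is exactly one admissible sequence with $t_0=t$. Together with $0$, it forms the only maximizer in $\cK(t)$. The ratios $q_i(t):=t_{i+1}/t_i$ lie in $J$ and are $\frac14$-Lipschitz in~$t$, and $q_0(t)\to\kappa$ as $t\to0$. Finally,
$$V'(t)=t^m\,w(t),\qquad\text{where}\quad w(t):=W\bigl(q_0(t),t\bigr)$$
is Lipschitz and strictly decreasing.
\end{proposition}

We prove existence and uniqueness in separate lemmas.

\begin{lemma}\label{l:adm}
For $0<t\le1/2$, the nonzero points of any maximizer in $\cK(t)$ form an admissible sequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:disc}, these points form a sequence $t_0>t_1>\ldots$ tending to~$0$. It remains to show that $t_{i+1}\le t_i/m$. Let $r<s<t$ now denote any three consecutive points, and let $F(x):=H(r,x)+H(x,t)$. On $[r,t]$, the function $F$ has its maximum at~$s$.

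Suppose $m=2$. Then $F$ is a cubic with $F(r)=F(t)=H(r,t)$, so for some $x_0$ we have
$$F(x)-H(r,t)\,=\,(1-t-r)(x-r)(t-x)(x_0-x).$$
Here $x_0<t$, because $F'(t)=r(t-r)(2-3t+r)>0$. Since $s$ is a maximum, we have $r<s<x_0$, and $F'(s)=0$ gives
$$\frac1{s-r}\,=\,\frac1{t-s}+\frac1{x_0-s}\,>\,\frac2{t-s}\,.$$
Thus each gap is more than twice as long as the gap to its left. Summing the gaps, we get $t_i<2(t_i-t_{i+1})$, as desired.

Suppose $m\ge3$. We have $0\ge F''(s)=H_{22}(r,s)+H_{11}(s,t)$, where
\begin{align*}
H_{22}(r,s)&=m\,r\,(s-r)^{m-2}\bigl((m-1)(1-s)-2(s-r)\bigr),\\
H_{11}(s,t)&=m\,(1-t)(t-s)^{m-2}\bigl((m-1)s-2(t-s)\bigr).
\end{align*}
For $s\le1/2$ the first expression is positive, so the second is negative, and $y:=(t-s)/s>1$. Since $\psi\ge m-1$ on $[1,m-1]$, we conclude:
\begin{equation}\label{e:branch}
\text{if}\quad s\le1/2\quad\text{and}\quad\psi(y)<m-1,\quad\text{then}\quad y>m-1.
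\end{equation}
Note that this did not use $t\le 1/2$, so it also applies to maximizers in~$\cK(1)$. For $t\le1/2$, \eqref{e:W} and~\eqref{e:EL} give $\psi(y)\le2\theta<1$. Hence $y>m-1$, that is, $s<t/m$.
\end{proof}

\begin{lemma}\label{l:contr}
The ratios $q_i=t_{i+1}/t_i$ of an admissible sequence lie in~$J$. For two admissible sequences, we have $|q_i-\tilde q_i|\le\frac14\,|t_0-\tilde t_0|$ for all~$i$.
\end{lemma}

\begin{proof}
Equation~\eqref{e:EL} reads $\Phi(q_i,q_{i+1},t_i)=0$, where
$$\Phi(q,p,t)\,:=\,\psi(1/q-1)\,-\,\frac{W(p,qt)}{1-t}\,.$$
Since $W>0$, we have $q_i>1/(m+1)$. Suppose $2/(2m+1)<q_i\le1/m$. Then the first term of $\Phi$ exceeds $\psi(m-\frac12)$. For $m\ge3$ we have $\psi(m-\frac12)>1\ge2\theta$, contradicting~\eqref{e:W}. For $m=2$ we have $\psi(\frac32)=\frac34$, while $(3-q_{i+1})q_i>1$ bounds the subtracted term by $\frac14(2-t_i)/(1-t_i)\le\frac34$. This is again a contradiction, so $q_i\in J$.

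Next we bound the derivatives of $\Phi$ on $J\times J\times[0,1/2]$. Put $y=1/q-1\ge m-\frac12$. Since $W(p,s)$ decreases in~$s$,
$$\Phi_q\ \ge\ \frac{m\,y^{m-2}(y-m+1)}{q^2}\ \ge\ \frac m2\Bigl(m-\frac12\Bigr)^{m-2}\Bigl(m+\frac12\Bigr)^2.$$
On $J$ we have $0\le1-mp\le1/(m+1)$. Thus, for $s\le 1/2$,
\begin{equation}\label{e:Wp}
0\,\le\,W_p\,=\,(1-p)^{m-2}(1-mp)\bigl(m-(m+1-p)s\bigr)+p(1-p)^{m-1}s\,\le\,\frac m{m+1}\,.
\end{equation}
Finally, $|\Phi_t|=p(1-p)^{m-1}\bigl(m-(m+1-p)q\bigr)/(1-t)^2$. Altogether,
\begin{align*}
&\Phi_q\ge\tfrac{25}4,&&|\Phi_p|\le\tfrac43,&&|\Phi_t|\le\tfrac{17}{15}&&\text{for }m=2,\\
&\Phi_q\ge45,&&|\Phi_p|\le2,&&|\Phi_t|\le2&&\text{for }m\ge3.
\end{align*}
Let $Q:=\sup_i|q_i-\tilde q_i|$ and $T:=\sup_i|t_i-\tilde t_i|$. The mean value theorem gives $(\frac{25}4-\frac43)\,Q\le\frac{17}{15}\,T$ for $m=2$, and $43\,Q\le 2\,T$ for $m\ge3$. In both cases $Q\le T/4$. From $t_{i+1}=q_it_i$ we now get
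$$|t_{i+1}-\tilde t_{i+1}|\,\le\,\tfrac25\,T+\tfrac12\,Q\,\le\,\tfrac{21}{40}\,T\qquad\text{for all } i\ge0.$$
Hence $T=|t_0-\tilde t_0|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:one}]
The two lemmas give existence, uniqueness and the Lipschitz bound. In particular, $q_0(t)$ has a limit $q\in J$ as $t\to0$. Since $q_1(t)=q_0(t_1)$, this limit satisfies $\Phi(q,q,0)=0$, which is~\eqref{e:kappa}.

Changing only the last point of the maximizer, we have
$$V(t')-V(t)\,\ge\,H(t_1,t')-H(t_1,t)$$
for $t'$ near~$t$. The same holds with the roles of $t$ and $t'$ exchanged. As $t_1$ is continuous in $t$, this gives $V'(t)=H_2(t_1,t)=t^mw(t)$.

For $p\in J$, we have
$$-W_s\,=\,p(1-p)^{m-1}(m+1-p)\,\ge\,\Bigl(\frac m{m+1}\Bigr)^m>\,\frac1e\,.$$
By~\eqref{e:Wp}, we conclude that $w'\le-1/e+1/4<0$ almost everywhere.
\end{proof}

For $m=2$ we need sharper information. Let
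$$P(t):=A_0t^3-B_0t^4,\qquad A_0:=\frac2{\sqrt3}-1=0.1547005\ldots,\qquad B_0:=\frac{21-11\sqrt3}{13}=0.1498031\ldots$$
Note that $A_0=\kappa(1-\kappa)^2/(1-\kappa^3)$ and $B_0=\kappa(1-\kappa)^2/(1-\kappa^4)$. Thus $P(t)$ is the value of $S$ on the geometric progression $t,\kappa t,\kappa^2t,\ldots$ Let also $\alpha:=0.15471$ and $\beta:=0.1477$.

\begin{proposition}\label{p:two}
Let $m=2$. On $[0,1/2]$ we have:
\begin{enumerate}
\item $P(t)\le V(t)\le P(t)+0.013\,t^5$,
\item $V(t)\le\alpha t^3-\beta t^4$,
\item $V''(t)\le0.93\,t-1.76\,t^2$ almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
The bound $V\ge P$ is clear. For the admissible sequence starting at $t$, write $V(t)=t^3A(t)-t^4B(t)$, where
$$A(t):=\sum_{i\ge0}(q_0\cdots q_{i-1})^3\,q_i(1-q_i)^2,\qquad B(t):=\sum_{i\ge0}(q_0\cdots q_{i-1})^4\,q_i(1-q_i)^2.$$
On $J=[\frac13,\frac25]$ we have
$$\beta\,(1-q^4)\ \le\ q(1-q)^2\ \le\ A_0\,(1-q^3).$$
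Indeed, after division by $1-q$, the right inequality becomes $(1+A_0)(q-\kappa)^2\ge0$. The left one becomes nonnegativity of a concave function, which is checked at the two endpoints. Telescoping now gives $\beta\le B\le A\le A_0$.

The function $B$ is Lipschitz, because the $q_i$ are uniformly Lipschitz. It satisfies
$$B(t)=q(1-q)^2+q^4B(qt),\qquad\text{where } q=q_0(t).$$
For $q\in J$ and $\beta\le b\le A_0$, the derivative of $q(1-q)^2+q^4b$ in $q$ is $(1-q)(1-3q)+4q^3b$, which lies in $[-0.1,\,0.1]$. The map $t\mapsto t\,q_0(t)$ is $\frac{21}{40}$-Lipschitz. Therefore the Lipschitz constant $L$ of $B$ satisfies
$$L\,\le\,0.025+\bigl(\tfrac25\bigr)^4\,\tfrac{21}{40}\,L,\qquad\text{so}\quad L\le0.0254.$$
Also $B(t)\to B_0$ as $t\to0$, since all $q_i\to\kappa$.

Scaling the admissible sequence by $\lambda$ gives $V(\lambda t)\ge\lambda^3t^3A(t)-\lambda^4t^4B(t)$, with equality at $\lambda=1$. Hence $V'=3t^2A-4t^3B$. It follows that $U(t):=V(t)/t^3$ satisfies $U'=-B$. Since $U\le A_0$, we get
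$$U(t)\,\le\,A_0-\int_0^tB(\tau)\,d\tau.$$
Now (1) follows from $B(\tau)\ge B_0-0.026\,\tau$, and (2) from $B\ge\beta$. Finally,
$$V''\,=\,6tU-6t^2B-t^3B'\,\le\,6A_0t-12\beta t^2+0.0254\,t^3\,\le\,0.9283\,t-1.7597\,t^2,$$
which implies~(3).
\end{proof}

\subsection{Optimizing the central layer}

\begin{lemma}\label{l:sym}
Let $K\in\cK(1)$ be a maximizer, and let $(s,1-u)$ be a gap of $K$ with $s,u\le1/2$. Then $s=u\le1/(m+1)$.
\end{lemma}

\begin{proof}
We have $G(s,u)=V(1)$, and $s,u>0$ by Lemma~\ref{l:disc}. Put
$$x:=1-s-u,\qquad c:=\frac{s+u}2\,,\qquad\eta:=\frac{|s-u|}2\,.$$
Since $su=c^2-\eta^2$, we have
\begin{equation}\label{e:second}
0\,\le\,G(s,u)-G(c,c)\,=\,\int_{-\eta}^{\eta}\bigl(\eta-|\tau|\bigr)\bigl(V''(c+\tau)-x^m\bigr)\,d\tau.
\end{equation}

\emph{Case $m\ge3$.} Apply \eqref{e:EL} and \eqref{e:W} at the point $s$, to $K$ and then to its reflection. This gives $u\,\psi(x/s)\le\theta(x+u)$ and $\psi(x/u)>0$. The latter says that $x<mu$, so
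$$\psi(x/s)\,<\,\theta\,(m+1)\,\le\,\tfrac49(m+1)\,<\,m-1.$$
By~\eqref{e:branch} we have $x>(m-1)s$, and likewise $x>(m-1)u$. In particular, $c<1/(m+1)$ and $x>1/2$.

Since $w$ is decreasing, $V''(t)\le m\,t^{m-1}w(t)\le m\theta\,t^{m-1}$. For $t<x/(m-1)$ this is less than $m^{2-m}x^{m-1}<x^m$. Thus \eqref{e:second} forces $\eta=0$.

\emph{Case $m=2$, $c\le0.33$.} By Proposition~\ref{p:two}(3) and concavity of the bound there, the integral in~\eqref{e:second} is at most
$$\eta^2\bigl(0.93\,c-1.76\,c^2-(1-2c)^2\bigr)\,=\,\eta^2\bigl(-5.76\,c^2+4.93\,c-1\bigr).$$
The last factor is increasing on $[0,0.33]$ and equals $-0.000364$ at $c=0.33$. Again $\eta=0$, and $s=u<1/3$.

\emph{Case $m=2$, $c>0.33$.} We show that this case does not occur. On the one hand,
\begin{equation}\label{e:low}
V(1)\,\ge\,2P(0.305)+(0.305\cdot0.39)^2\,>\,0.02033.
\end{equation}
On the other hand, put $\xi:=\frac12-c$, so that $0\le\eta\le\xi\le0.17$. Replacing $V$ by the bound in Proposition~\ref{p:two}(2) and expanding, we get
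$$G(s,u)\,\le\,E(\xi)+D(\xi)\,\eta^2-2\beta\,\eta^4,$$
where, with exact coefficients,
\begin{align*}
E(\xi)&=0.020215-0.084365\,\xi+1.02103\,\xi^2-3.71862\,\xi^3+3.7046\,\xi^4,\\
D(\xi)&=0.02103+0.84414\,\xi-5.7724\,\xi^2.
\end{align*}

For $\xi\le0.15$ we have $D(\xi)>0$, so $G(s,u)$ is at most
$$E+D\,\xi^2\,=\,0.020215+\xi\,\bigl(-0.084365+1.04206\,\xi-2.87448\,\xi^2-2.0678\,\xi^3\bigr).$$
The cubic in parentheses is increasing on $[0,0.15]$, and is less than $0.0003$ at $\xi=0.15$. Thus $G(s,u)\le0.02026$.

For $0.15\le\xi\le0.17$, we maximize over $\eta$ and get $G(s,u)\le E+\max\{D,0\}^2/(8\beta)$. On this interval $D$ is decreasing. The function $E$ is increasing, since $E'$ is concave there and positive at both ends. We have
$$E(0.16)<0.020052,\quad E(0.17)<0.020206,\quad D(0.15)<0.01778,\quad D(0.16)<0.00832.$$
So $G(s,u)<0.020052+0.000268$ on $[0.15,0.16]$, and $G(s,u)<0.020206+0.000059$ on $[0.16,0.17]$.

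In all cases $G(s,u)<0.02033$, which contradicts~\eqref{e:low}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
We first show that \eqref{e:init} and~\eqref{e:rec} have at most one solution. For any solution, $a:=a_1\le1/(m+1)$ and the sequence $a_1,a_2,\ldots$ is admissible. By Proposition~\ref{p:one}, it is determined by~$a$. The remaining equation, for $i=1$, reads
$$\psi(1/a-2)\,=\,w(a)/a.$$
On $(0,\frac1{m+1}]$ the LHS is increasing, because $1/a-2\ge m-1$. The RHS is strictly decreasing. Hence $a$ is unique.

Now let $K\in\cK(1)$ be a maximizer. By Lemmas~\ref{l:disc} and~\ref{l:sym}, it has a gap $(a,1-a)$ with $a\le1/(m+1)$. Both $K\cap[0,a]$ and the reflection of $K\cap[1-a,1]$ are maximizers in~$\cK(a)$. By Proposition~\ref{p:one}, both are given by the admissible sequence $a_1,a_2,\ldots$ starting at~$a$. With $a_0:=1-a$, we obtain a solution of \eqref{e:init} and~\eqref{e:rec}.

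Thus the solution exists, and $K$ is the unique maximizer, with the gaps listed in the theorem. Since $K$ has measure zero, Proposition~\ref{p:red} shows that $\mu_m:=\mu_K$ is the only optimal permuton. It also gives the formula for $\delta(\pi_m)$.

Finally, $a_{i+1}/a_i=q_0(a_i)\to\kappa$. If these ratios were eventually equal to some $q$, then
$$(1-t)\,\psi(1/q-1)=W(q,qt)$$
for infinitely many $t$, and hence for all~$t$. At $t=1$ this gives $(m+1-q)\,q=m$. So $q=1$ or $q=m$, a contradiction. \qed

\begin{proof}[Proof of Corollary~\ref{c:stab}]
Every limit point of $(\sigma_n)$ is an optimal permuton, so compactness gives the first claim. If $\sigma_n$ is layered, let $K_n\in\cK(1)$ be the set of endpoints of its layers, divided by~$n$. Then $S(K_n)\to V(1)$, so $K_n$ converges to the unique maximizer in the Hausdorff metric. Hence the sorted gap lengths converge. By \eqref{e:init}, the lengths $a_i-a_{i+1}$ are decreasing in~$i$, which gives the stated order.
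\end{proof}

\section{The numerical value}\label{s:num}

\subsection{Concavity}
Let $m=2$. For $x=(x_1,x_2,x_3,x_4)$, define
$$f(x):=\tfrac12\,x_1^2(1-2x_1)^2+\sum_{i=1}^3H(x_{i+1},x_i)+P(x_4),\qquad f^+(x):=f(x)+0.013\,x_4^5.$$
Let $R$ be the convex region given by $\frac14\le x_1\le\frac13$ and $\frac13x_i\le x_{i+1}\le\frac25x_i$. We have $a_1>\frac14$, since $\psi(1/a_1-2)>0$. Thus $(a_1,\ldots,a_4)\in R$. Theorem~\ref{t:main} and Proposition~\ref{p:two}(1) now give
\begin{equation}\label{e:sand}
24\,\max_Rf\ \le\ \delta(1324)\ \le\ 24\,\max_Rf^+.
\end{equation}

\begin{lemma}\label{l:hess}
On $R$, all eigenvalues of the Hessian of $f^+$ are at most $-0.006$.
\end{lemma}

\begin{proof}
At a point $(qt,t)$ with $q\in[\frac13,\frac25]$ and $t\le\frac13$, we have
\begin{align*}
H_{12}&=2t(1-t)(1-2q)+t^2(1-q)(3q-1)\ \ge\ 0,\\
H_{11}+H_{12}&=-t(1-q)\bigl(2-(1+3q)t\bigr)\ \le\ -0.76\,t,\\
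H_{22}+H_{12}&=t(1-q)\bigl(2-(3+q)t\bigr)\ \le\ \min\bigl\{\tfrac43\,t,\,\tfrac15\bigr\}.
\end{align*}
The off-diagonal entries of the Hessian are nonnegative, so by Gershgorin's theorem it suffices to bound its row sums. The first row sum is at most
$$1-12x_1+24x_1^2+\tfrac15\,\le\,-\tfrac13+\tfrac15.$$
Since $P''(x_4)+0.26\,x_4^3\le x_4$, the sum of row $i\in\{2,3,4\}$ is at most
$$-0.76\,x_{i-1}+\tfrac43\,x_i\,\le\,-0.22\,x_{i-1}.$$
It remains to note that $x_{i-1}\ge1/36$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:num}}
Take the point
$$\tilde x:=(0.305094,\ 0.114844,\ 0.042375,\ 0.015553)\in R.$$
Direct evaluation, tabulated in the Appendix, gives
$$0.24405452391<24f(\tilde x)<0.24405452393\qquad\text{and}\qquad|\nabla f^+(\tilde x)|<2\cdot10^{-7}.$$
The lower bound follows from~\eqref{e:sand}. For the upper bound, Lemma~\ref{l:hess} gives
$$\max_Rf^+\,\le\,f(\tilde x)+0.013\,\tilde x_4^5+\frac{(2\cdot10^{-7})^2}{2\cdot0.006}\,<\,f(\tilde x)+1.52\cdot10^{-11}.$$
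Multiplying by $24$ and using~\eqref{e:sand} completes the proof. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
The patterns $1342$ and $2413$ remain open, see~\cite{PS,SS} for the best constructions. Neither is symmetric to a layered pattern, and the reduction of Section~\ref{s:red} does not apply to them.

\subsection{}\label{ss:arith}
The number $\delta(132)$ is algebraic because its optimizer is exactly self-similar. By the last part of Theorem~\ref{t:main}, this mechanism is not available for $1324$. Is $\delta(1324)$ transcendental?

\subsection{}
For large $m$, almost all of the density comes from the central layer. Indeed, $V(t)\le\theta\,t^{m+1}/(m+1)$ by Proposition~\ref{p:one}, and $a_1\le1/(m+1)$. Therefore
$$0\ <\ \delta(\pi_m)-\frac{(m+1)\,m^m}{(m+2)^{m+1}}\ \le\ \frac{m+2}{(m+1)^{m+1}}\,,$$
and $\delta(\pi_m)\to e^{-2}$. For $m=2$ the situation is different. A configuration cut at $1/2$, with no central layer, already has density $24P(1/2)>0.239$. This near tie is the reason for the numerical case in Lemma~\ref{l:sym}.

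\subsection{}
Layers of size one in the interior of a pattern behave less predictably. Kabela, Kr\'al', Noel and Pierron~\cite{KKNP} showed that the pattern with layer sizes $(13,1,2)$ requires infinitely many layers, while those with sizes $(k,1,k)$, $k\ge2$, do not. It would be interesting to know whether every layered pattern has only finitely many optimal permutons.

\appendix
\section*{Appendix: values at the point $\tilde x$}

The terms of $f(\tilde x)$ are rounded to $13$ decimal places, and the partial derivatives of $f^+$ at $\tilde x$ to $9$ decimal places. Here $H_1(s,t)=(1-t)(t-s)(t-3s)$ and $H_2(s,t)=s(t-s)(2-3t+s)$.
$$
\begin{array}{lr|cr}
\hline
\text{term}&\text{value}\qquad&\text{derivative}&\text{value}\quad\\ \hline
\frac12\tilde x_1^2(1-2\tilde x_1)^2&0.0070720894761&\partial_1f^+&0.000000151\\
H(\tilde x_2,\tilde x_1)&0.0028885753638&\partial_2f^+&-0.000000073\\
H(\tilde x_3,\tilde x_2)&0.0001969854123&\partial_3f^+&0.000000000\\
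H(\tilde x_4,\tilde x_3)&0.0000107149948&\partial_4f^+&-0.000000023\\
P(\tilde x_4)&0.0000005732497&&\\ \hline
f(\tilde x)&0.0101689384967&&\\ \hline
\end{array}
$$

\end{document}
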